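\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Mata}{A}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\NT}{NT}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Vect}{span}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\id}{id}
\def\F{\mathbb{F}}
\renewcommand{\L}{\mathbb{L}}
\def\calA{\mathcal{A}}
\def\calC{\mathcal{C}}
\def\calD{\mathcal{D}}
\def\calM{\mathcal{M}}
\def\calS{\mathcal{S}}
\def\calT{\mathcal{T}}
\def\calW{\mathcal{W}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[theo]{Remark}

\title{Large affine spaces of symplectic forms\\ over arbitrary fields}
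\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Seguins Pazzis has shown that an affine space of symplectic forms on a $2n$-dimensional vector space has dimension at most $n(n-1)$, and has described the spaces that reach this bound, provided that the field has more than $2n-2$ elements. We prove that both results hold over every field, including the one with two elements. Over a finite field, the forms in a space of dimension $n(n-1)$ always have a common Lagrangian; over $\F_q$ with $q>2$, the number of such spaces up to congruence is the Fibonacci number $F_{n+1}$. More generally, we obtain the structure of the largest affine spaces of alternating forms with rank bounded below, over all finite fields.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem}

Let $\F$ be a field of any characteristic and $V$ be a finite-dimensional vector space over $\F$. We write $\calA^2(V)$ for the space of alternating bilinear forms on $V$, and $\Mata_N(\F)$ for the space of alternating $N$-by-$N$ matrices. An affine subspace of $\calA^2(V)$ is \textbf{symplectic} if all its elements are nondegenerate, and \textbf{optimal} if its dimension is the largest possible for this property. One wants to know this dimension, and to describe the optimal spaces up to congruence.

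The model for this question is the one on affine spaces of invertible matrices of $\Mat_n(\F)$. There the greatest dimension is $\binom n2$ over every field \cite{Quinlan,givenrank}, and the spaces that attain it, also called optimal, are classified when $|\F|>2$ \cite{nonsingular}.

For symplectic forms in dimension $2n$, Rubei \cite{Rubei} obtained the bound $n(n-1)$ over the reals. De Seguins Pazzis extended it to all fields with $|\F|>2n-2$ \cite{affinealt}, and he has recently determined the optimal spaces under the same assumption \cite{symplectic}. Both of his proofs rest on the Flanders--Atkinson lemma, which needs more scalars than the ranks involved. Over a given finite field, they cover only finitely many values of $n$.

Here we remove the cardinality assumption from the bound and from the classification. No exception appears, not even over $\F_2$.

\subsection{Examples}\label{section:examples}

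For a subset $\calW$ of $\Mat_{k,N-k}(\F)$, put
$$\calW^\sharp:=\left\{\begin{bmatrix} 0 & W\\ -W^T & D\end{bmatrix} \;\middle|\; W\in\calW,\ D\in\Mata_{N-k}(\F)\right\}\subseteq \Mata_N(\F).$$
Equivalent sets $\calW$ give congruent sets $\calW^\sharp$. If $\calW$ is an affine space of rank $k$ matrices with codimension $\binom{k+1}2$, then $\calW^\sharp$ has codimension $k^2$ and its elements have rank at least $2k$. For instance, $\calW$ can be the set of all matrices whose first $k$ columns form an upper unitriangular matrix. For $N=2k$, we get a symplectic space of dimension $k(k-1)$ with a common Lagrangian.

Two more constructions come from \cite{symplectic}. Given $\calW\subseteq\Mat_r(\F)$ (the \emph{wing}) and $\calC\subseteq\Mata_{2m}(\F)$ (the \emph{core}), let $\calW\bullet\calC$ be the set of all matrices
$$\begin{bmatrix}0&0&W\\ 0&C&B\\ -W^T&-B^T&D\end{bmatrix},\qquad W\in\calW,\ C\in\calC,\ B\in\Mat_{2m,r}(\F),\ D\in\Mata_r(\F).$$
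For $m=0$ this is $\calW^\sharp$. Next, given a quadratic field extension $\L=\F[a]$ of $\F$ inside $\End(V)$, let $W_\L$ be the space of all $s\in\calA^2(V)$ such that $s(x,a(x))=0$ for all $x\in V$.

Finally, a symplectic space $\calS$ is \textbf{irreducible} if there is no nonzero subspace $U$ such that $U^{\bot_s}$ includes $U$ and is the same for all $s\in\calS$.

\subsection{Main results}

It is essential for our proofs to allow degenerate forms as well.

\begin{theo}\label{theo:bound}
Over any field, an affine subspace of $\calA^2(V)$ whose elements all have rank at least $2k$ has codimension at least $k^2$. In particular, if $\dim V=2n$ then the optimal symplectic affine subspaces of $\calA^2(V)$ have dimension $n(n-1)$.
\end{theo}

We call an affine subspace of $\calA^2(V)$ \textbf{$k$-optimal} if it has codimension $k^2$ and its elements all have rank at least $2k$. The $1$-optimal spaces are just the affine hyperplanes that avoid $0$. Our central result deals with the other ones.

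\begin{theo}\label{theo:finite}
Let $\F$ be any finite field, and let $N\geq 2k\geq 4$. The $k$-optimal subspaces of $\Mata_N(\F)$ are, up to congruence, the spaces $\calW^\sharp$ in which $\calW$ is an affine subspace of rank $k$ matrices of $\Mat_{k,N-k}(\F)$ with codimension $\binom{k+1}2$.

In particular, the elements of an optimal symplectic affine space over a finite field have a common Lagrangian.
\end{theo}

It follows that the classification of \cite{symplectic} needs no assumption on the field.

\begin{theo}\label{theo:all}
Let $\F$ be any field, $n\geq1$, and $\calS$ be an optimal symplectic affine subspace of $\Mata_{2n}(\F)$.
\begin{enumerate}[(a)]
\item The space $\calS$ is congruent to $\calW\bullet\calC$, where $0\leq r\leq n$, $\calW$ is an optimal affine space of invertible matrices of $\Mat_r(\F)$, and $\calC$ is an irreducible optimal symplectic affine subspace of $\Mata_{2n-2r}(\F)$. The integer $r$, the equivalence class of $\calW$ and the congruence class of $\calC$ depend only on $\calS$.
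\item The space $\calS$ is irreducible if and only if $n\geq2$ and $\calS=s_0+W_{\F[a]}$, where $\F[a]$ is a quadratic extension of $\F$ in $\End(\F^{2n})$ and the quadratic form $x\mapsto s_0(x,a(x))$ is nonisotropic.
\item If $\F$ is finite then $r=n$.
\end{enumerate}
\end{theo}

For $|\F|>2n-2$, points (a) and (b) are theorems 1.6, 1.9 and 1.10 of \cite{symplectic}. We quote them for infinite fields, and we also quote the symplectic case of Theorem \ref{theo:bound} for infinite fields from \cite{affinealt}. Our treatment of finite fields does not depend on those results.

\begin{cor}\label{cor:count}
Let $\F$ be finite with $|\F|>2$.
\begin{enumerate}[(a)]
\item The optimal symplectic affine subspaces of $\Mata_{2n}(\F)$ form exactly $F_{n+1}$ congruence classes, where $F_1=F_2=1$ and $F_{j+2}=F_{j+1}+F_j$.
\item For $k\geq 2$, every $k$-optimal subspace of $\calA^2(V)$ is the set of all forms whose restriction to a certain $2k$-dimensional subspace lies in a certain optimal symplectic affine space.
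\end{enumerate}
\end{cor}

For these fields, point (b) with $\dim V=2k+1$ describes the largest affine spaces of constant rank $2k$, a case left open in \cite{affinealt}. Over $\F_2$, Theorem \ref{theo:all} gives a bijection between the classes of optimal symplectic spaces and the classes of optimal affine spaces of invertible matrices. No list of the latter is known, and we do not provide one.

\subsection{Strategy, and structure of the article}

We replace polynomial identities by counting. In Section \ref{section:bound}, we restrict the forms to a hyperplane and sort them by their radical. This gives Theorem \ref{theo:bound}, and reduces Theorem \ref{theo:finite} to the following statement on a finite field $\F$:
\begin{center}
\begin{minipage}{0.88\textwidth}
$\mathrm H(k,N)$: \emph{for every $k$-optimal space of forms on an $N$-dimensional vector space, some $k$-dimensional subspace is totally singular for all these forms.}
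\end{minipage}
\end{center}
Section \ref{section:two} proves $\mathrm H(2,N)$ for all $N\geq4$. Section \ref{section:raise} derives $\mathrm H(k,N)$ from $\mathrm H(k,N-1)$ when $k\geq3$ and $N>2k$. Section \ref{section:symplectic} derives $\mathrm H(k+1,2k+2)$ from $\mathrm H(k,2k)$ and $\mathrm H(k,2k+1)$ when $k\geq2$; only this step needs a separate discussion for $\F_2$. These three results give $\mathrm H(k,N)$ for all $N\geq 2k\geq4$ by induction. The classification is completed in Section \ref{section:end}, and applied to nilpotent spaces in Section \ref{section:nilpotent}.

\section{Basics on alternating forms}

The translation vector spaces of affine spaces $\calS,\calT$ are written $S,T$. \emph{Lines} and \emph{planes} are linear subspaces of dimension $1$ and $2$. Annihilators, in $V^\star$ or in $V$, are written $U^\circ$, and $x^\circ:=(\F x)^\circ$. We identify $\calA^2(V/U)$ with the space of forms on $V$ whose radical includes $U$. For $s\in\calA^2(V)$ and $x\in V$, we put $sx:=s(x,-)\in x^\circ$. For $\alpha,\beta$ in $V^\star$, the form $\alpha\wedge\beta$ is given by
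$$(\alpha\wedge\beta)x=\alpha(x)\beta-\beta(x)\alpha.$$

The dual space of $\calA^2(V)$ is $\Lambda^2V$. A bivector $t\in\Lambda^2V$ defines a linear map $\alpha\in V^\star\mapsto \iota_\alpha t\in V$, with $(\alpha\wedge\beta)(t)=\beta(\iota_\alpha t)$. Its range is the \textbf{support} of $t$, and has dimension $\rk t$. We shall use the following classical facts freely.
\begin{itemize}
\item The bivectors of rank at most $2$ are the common zeros of a family of quadratic forms. If $\dim V=4$, the Pfaffian alone defines them.
\item The sum of two rank $2$ bivectors has rank $4$ if and only if their supports intersect trivially. Its support is then the sum of the two supports.
\item If planes pairwise intersect nontrivially, then they share a nonzero vector or they lie in a $3$-dimensional space.
\item Over a finite field, a nonisotropic quadratic form has dimension at most $2$. In dimension $2$ it is unique up to similarity, and its polar form is nondegenerate.
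\item A quadratic form on $\F_2^3$ takes the value $1$ an even number of times.
\end{itemize}

\begin{lemma}\label{lemma:lower}
Let $s\in\calA^2(V)$ and $M$ be a subspace of $V$. Then $s+\calA^2(V/M)$ contains a form of rank at most $2\dim M-\rk(s_{|M})$.
\end{lemma}

\begin{proof}
Split $M=M_0\oplus M_1$, where $M_0$ is the radical of $s_{|M}$, and split $M_1^{\bot_s}=M_0\oplus C$. Then $V=M\oplus C$, so some $s'\in s+\calA^2(V/M)$ vanishes on $C\times C$. The space $M_1$ is $s'$-orthogonal to $M_0\oplus C$, on which $s'$ has rank at most $2\dim M_0$. Hence $\rk s'\leq \dim M_1+2\dim M_0$, and $\dim M_1=\rk(s_{|M})$.
\end{proof}

\section{The greatest possible dimension}\label{section:bound}

\subsection{Counting radicals}

\begin{prop}\label{prop:count}
Let $\F$ be finite, $\dim V=2n$, and $\calS\subseteq\calA^2(V)$ be a symplectic affine subspace. Then $\dim\calS\leq n(n-1)$.

Assume that equality holds. Let $\alpha\in V^\star\setminus\{0\}$, and put
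$$H:=\Ker\alpha,\qquad Y:=\{\beta\in V^\star:\alpha\wedge\beta\in S\},\qquad e:=2n-1-\dim Y.$$
Then there is a nonzero $x\in H$ such that $Y\subseteq x^\circ$, $\dim Sx=e$, and the forms $s\in\calS$ with $sx=\alpha$ induce an optimal symplectic affine subspace of $\calA^2(H/\F x)$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Put $q:=|\F|$ and $m:=(n-1)(n-2)$, and take any nonzero $\alpha\in V^\star$. The kernel of the restriction map $S\to\calA^2(H)$ is $\alpha\wedge Y\simeq Y/\F\alpha$. So the affine space $\calT:=\calS_{|H}$ satisfies
\begin{equation}\label{eq:dimT}
\dim\calS=\dim\calT+2n-2-e.
\end{equation}

Let $s\in\calS$. The radical of $s_{|H}$ is spanned by the vector $x$ such that $sx=\alpha$. For $\beta\in Y$ and $\lambda\in\F$, the linear form
$$(s+\lambda\,\alpha\wedge\beta)x=(1-\lambda\beta(x))\,\alpha$$
must be nonzero. Hence $\beta(x)=0$. Thus the radical of every element of $\calT$ is a line of the $(e+1)$-dimensional space $Y^\circ$, and there are fewer than $q^{e+1}$ such lines.

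The elements of $\calT$ with a given radical $\F x$, if any, form a symplectic affine subspace $\calT_x$ of $\calA^2(H/\F x)$. By induction $\dim\calT_x\leq m$. It follows that $|\calT|<q^{e+1+m}$, that is, $\dim\calT\leq e+m$. By \eqref{eq:dimT}, $\dim\calS\leq m+2n-2=n(n-1)$.

If equality holds then $\dim\calT=e+m$, and the same count shows that some $\calT_x$ has dimension $m$. Its preimage $\{s\in\calS: sx\in\F\alpha\}$ has codimension $e$ in $\calS$. On this preimage, $sx$ ranges over an affine subspace of $\F\alpha$ that avoids $0$, so it is constant. After rescaling $x$, the preimage is the fiber of $s\mapsto sx$ above $\alpha$, whence $\dim Sx=e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:bound}]
In dimension $2n$, a symplectic affine space has dimension at most $n(n-1)$, that is, codimension at least $n^2$. This is Proposition \ref{prop:count} for finite fields, and is proved in \cite{affinealt} for infinite ones. The bound is attained (Section \ref{section:examples}).

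The general case follows by Meshulam's reduction \cite{Meshulam}, as in \cite{affinealt}. Take $s\in\calS$ of least rank $2\ell\geq2k$, with radical $U$. Then $\calS\cap\calA^2(V/U)$ is a symplectic affine subspace of $\calA^2(V/U)$. Its codimension there is at least $\ell^2$ and at most $\codim\calS$.
\end{proof}

This proof also shows that a $k$-optimal space contains a form of rank $2k$.

\subsection{First properties of $k$-optimal spaces}

\begin{lemma}\label{lemma:radical}
Let $\calS\subseteq\calA^2(V)$ be $k$-optimal, and let $x\neq0$ belong to the radical of some element of $\calS$. Then $\calS x=x^\circ$, and $\calS_x:=\{s\in\calS: sx=0\}$ is a $k$-optimal subspace of $\calA^2(V/\F x)$.
\end{lemma}

\begin{proof}
The codimension of $\calS_x$ in $\calA^2(V/\F x)$ equals $k^2-(\dim x^\circ-\dim Sx)$, and by Theorem \ref{theo:bound} it is at least $k^2$.
\end{proof}

\begin{lemma}\label{lemma:shape}
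Let $\calS\subseteq\calA^2(V)$ be $k$-optimal with $k\geq2$, and $L$ be a $k$-dimensional subspace that is totally singular for all the elements of $\calS$. Then $L$ intersects the radical of each of them trivially, and $\calA^2(V/L)\subseteq S$.
\end{lemma}

\begin{proof}
For $x\in L\setminus\{0\}$ we have $\calS x\subseteq L^\circ\subsetneq x^\circ$, so the first point follows from Lemma \ref{lemma:radical}. Hence every form $s$ in $\calS+\calA^2(V/L)$ maps $L$ injectively into $L^\circ$, and so has rank at least $2k$. By Theorem \ref{theo:bound}, this affine space equals $\calS$.
\end{proof}

In a basis that starts with a basis of $L$, such a space $\calS$ is therefore represented by $\calW^\sharp$ for an affine space $\calW$ of rank $k$ matrices, and $\codim\calW=k^2-\binom k2=\binom{k+1}2$. So Theorem \ref{theo:finite} amounts to the statements $\mathrm H(k,N)$.

\emph{In Sections \ref{section:two} to \ref{section:symplectic}, the field $\F$ is finite with $q$ elements.}

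\section{The case $k=2$}\label{section:two}

For prime fields, this case is closely related to the classification by Kaushik and Yadav \cite{KY} of the $p$-groups whose derived subgroup is elementary abelian of order $p^4$ and contains a non-commutator. We give a direct argument. Identity \eqref{eq:MW} below is of MacWilliams type (compare \cite{DG}).

\begin{prop}
The statement $\mathrm H(2,N)$ holds for all $N\geq4$.
\end{prop}

\begin{proof}
Let $\calS\subseteq\calA^2(V)$ be $2$-optimal. The annihilator $X\subseteq\Lambda^2V$ of $S$ has dimension $4$, and $\calS=\{s: s_{|X}=\tau\}$ for a nonzero linear form $\tau$ on $X$. Put $X_i:=\{t\in X:\tau(t)=i\}$. We must find a rank $2$ element in $X_0$, so assume that there is none.

For $\alpha\in V^\star$, let $K_\alpha:=\{t\in X:\iota_\alpha t=0\}$. If $\tau$ vanished on $K_\alpha$, there would be $\beta\in V^\star$ with $\tau(t)=\beta(\iota_\alpha t)$ on $X$, and $\calS$ would contain $\alpha\wedge\beta$. This is excluded, so $|K_\alpha\cap X_0|=|K_\alpha\cap X_1|$. Summing over $\alpha$ gives
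\begin{equation}\label{eq:MW}
\sum_{t\in X_0}q^{-\rk t}=\sum_{t\in X_1}q^{-\rk t}.
\end{equation}

Let $D$ be the set of rank $2$ elements of $X_1$, and $h:=|D|$. The difference $u$ of two distinct elements of $D$ lies in $X_0$, so it has rank $4$. We claim that $u$ arises from at most two ordered pairs.

Let $U$ be the support of $u$, and $Q$ be the Pfaffian on $\Lambda^2U$, with polar form $B$. The form $Q$ is nonisotropic on $G:=X_0\cap\Lambda^2U$. Hence $\dim G\leq2$, and $G':=\{g\in G: B(g,u)=0\}$ has dimension at most $1$. If $d$ and $d+u$ belong to $D$, then $d\in\Lambda^2U$ and $B(d,u)=-Q(u)$. So any two such elements $d$ differ by an element of $G'$. If there were three of them, $Q$ would vanish at three points of an affine line with direction $G'$, and hence on $G'$. This contradiction proves the claim.

Thus $X_0$ contains at least $h(h-1)/2$ elements of rank $4$. Multiplying \eqref{eq:MW} by $q^4$, we find
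$$q^4+\frac{h(h-1)}2\leq hq^2+(q^3-h),$$
that is, $h^2-(2q^2-1)h+2q^3(q-1)\leq0$. This is impossible, since the discriminant $1-4q^2(q-1)^2$ is negative.
\end{proof}

\section{Raising the dimension by one}\label{section:raise}

\begin{prop}
Let $k\geq3$ and $N>2k$. Then $\mathrm H(k,N-1)$ implies $\mathrm H(k,N)$.
\end{prop}

\begin{proof}
Let $\calS\subseteq\calA^2(V)$ be $k$-optimal, with $\dim V=N$. Choose $x\neq0$ in the radical of a rank $2k$ element of $\calS$. By Lemma \ref{lemma:radical}, $\mathrm H(k,N-1)$ applies to $\calS_x$. Together with Lemma \ref{lemma:shape}, it yields a $(k+1)$-dimensional subspace $M\ni x$ that is totally singular for the elements of $\calS_x$ and satisfies $\calA^2(V/M)\subseteq S$.

By Lemma \ref{lemma:lower}, every $s\in\calS$ satisfies $2k\leq 2(k+1)-\rk(s_{|M})$. So the affine space $\calS_{|M}$ consists of forms of rank at most $2$. It contains $0$, hence it is a linear space, and the supports of its nonzero elements are pairwise intersecting planes of $M^\star$.

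Suppose that these planes lie in a $3$-dimensional subspace $Z$ of $M^\star$. Then the linear forms $(sx)_{|M}$, for $s\in\calS$, are all zero if $Z$ annihilates $x$, and otherwise they lie in the plane $Z\cap x^\circ$. But they fill a space of dimension $k\geq3$, because $\calS x=x^\circ$.

Hence the planes share a nonzero $\lambda\in M^\star$, and $\calS_{|M}\subseteq\lambda\wedge M^\star$. The $k$-dimensional space $\Ker\lambda$ is totally singular for all the elements of $\calS$.
\end{proof}

\section{The inductive step for symplectic spaces}\label{section:symplectic}

\begin{prop}\label{prop:step}
Let $k\geq2$. Then $\mathrm H(k,2k)$ and $\mathrm H(k,2k+1)$ together imply $\mathrm H(k+1,2k+2)$.
\end{prop}

\subsection{Finding a free linear form}

\begin{Def}
A nonzero $\gamma\in V^\star$ is \textbf{free} for $\calS$ if $S\cap(\gamma\wedge V^\star)=\{0\}$, that is, if restriction to $\Ker\gamma$ is injective on $\calS$.
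\end{Def}

The next lemma adapts the cycle argument of \cite{givenrank}.

\begin{lemma}\label{lemma:cycle}
Let $\calS$ be a symplectic affine space with a common Lagrangian $L\neq\{0\}$. Then there is a nonzero $z\in L$ such that every linear form $\gamma$ with $\gamma(z)\neq0$ is free.
\end{lemma}

\begin{proof}
Otherwise, there are non-free forms $\gamma_1,\dots,\gamma_n$ whose restrictions to $L$ form a basis of $L^\star$. Take $\gamma_i\wedge\delta_i\in S\setminus\{0\}$. This form vanishes on $L\times L$, so after subtracting a multiple of $\gamma_i$ from $\delta_i$ we may assume $\delta_i\in L^\circ$. Fix $s\in\calS$ and write $\delta_i=sa_i$ with $a_i\in L\setminus\{0\}$. For $x\in L$ and scalars $\lambda_i$,
$$\Bigl(s+\sum_i\lambda_i\,\gamma_i\wedge\delta_i\Bigr)x=s\Bigl(x+\sum_i\lambda_i\gamma_i(x)a_i\Bigr).$$
So the endomorphism $x\mapsto x+\sum_i\lambda_i\gamma_i(x)a_i$ of $L$ is always invertible.

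Draw an arrow $i\to j$ when $\gamma_j(a_i)\neq0$. An arrow leaves every vertex, so there is a cycle (possibly a loop). Take a shortest cycle $C$, with successor map $i\mapsto i^+$; there is no other arrow between its vertices. If $\lambda_i=0$ outside $C$, the above endomorphism has determinant $1\pm\prod_{i\in C}\lambda_i\gamma_{i^+}(a_i)$. This vanishes for suitable $\lambda_i$, a contradiction.
\end{proof}

For the rest of the section, we take $k\geq 2$, we assume $\mathrm H(k,2k)$ and $\mathrm H(k,2k+1)$, and we fix an optimal symplectic affine subspace $\calS$ of $\calA^2(V)$ with $\dim V=2k+2$. Our aim is to find a common Lagrangian.

\begin{lemma}\label{lemma:free}
The space $\calS$ has a common Lagrangian or a free linear form.
\end{lemma}

\begin{proof}
Take a nonzero $\alpha\in V^\star$, and let $H,Y,e,x$ be as in Proposition \ref{prop:count}. We may assume that $\alpha$ is not free, which means $e\leq2k-1$. The forms $s\in\calS$ with $sx=\alpha$ induce an optimal space $\overline\calS$ on $H/\F x$, and $\overline\calS$ has a common Lagrangian by $\mathrm H(k,2k)$. If $e=0$ then $sx=\alpha$ for all $s\in\calS$, and the preimage of this Lagrangian in $H$ is a common Lagrangian for $\calS$.

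Assume now that $e\geq1$. Lift the vector given by Lemma \ref{lemma:cycle} for $\overline\calS$ to some $z\in H$. In the $(2k+1)$-dimensional space $x^\circ$, the subspaces $Y$ and $x^\circ\cap z^\circ$ are proper, and $Sx$ has codimension at least $2$. The complement of the first two includes an affine subspace of codimension at most $2$ that avoids $0$. Its span has codimension at most $1$, so it is not included in $Sx$. Hence we can choose $\gamma\in x^\circ$ with
$$\gamma\notin Y,\qquad\gamma(z)\neq0,\qquad\gamma\notin Sx.$$

Let $b=\gamma\wedge\delta\in S$. As $bx=-\delta(x)\gamma$ lies in $Sx$, we have $\delta(x)=0$ and $bx=0$. So $b$ induces an element $\overline\gamma\wedge\overline\delta$ of the translation vector space of $\overline\calS$. Since $\overline\gamma$ is free, this element is zero, whence $\delta\in\F\gamma+\F\alpha$. Then $b$ is a multiple of $\alpha\wedge\gamma$, and $\gamma\notin Y$ forces $b=0$. Thus $\gamma$ is free.
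\end{proof}

\subsection{A family of planes}

From now on, $\alpha$ is a free linear form, $H:=\Ker\alpha$ and $\calT:=\calS_{|H}$. Then $\calT$ has dimension $k(k+1)$ and consists of rank $2k$ forms, so it is $k$-optimal. By $\mathrm H(k,2k+1)$ and Lemma \ref{lemma:shape}, there is a $k$-dimensional subspace $L_0\subseteq H$ that is totally singular for all the elements of $\calT$, contains none of their radicals, and satisfies $\calA^2(H/L_0)\subseteq T$. Put
$$K:=H/L_0\ \subset\ E:=V/L_0,\qquad \dim K=k+1,\quad\dim E=k+2.$$
A line of $H$ is called \emph{radical} if it is the radical of an element of $\calT$. By Lemma \ref{lemma:radical}, each radical line belongs to exactly $|\calT|/q^{2k}$ forms. So there are $q^{2k}$ radical lines.

\begin{claim}\label{claim:saturated}
If $\F x$ is radical, then so is $\F(x+a)$ for all $a\in L_0$. Hence the radical lines project onto exactly $q^k$ lines of $K$.
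\end{claim}

\begin{proof}
Let $s\in\calT$ satisfy $sx=0$. Choose $\xi\in H^\star$ that vanishes on $L_0$, with $\xi(x)=1$. As $sa$ vanishes on $L_0+\F x$, the form $w:=(sa)\wedge\xi$ lies in $\calA^2(K)\subseteq T$, and $(s+w)(x+a)=sa-sa=0$.
\end{proof}

\begin{claim}\label{claim:S0}
Restriction to $H$ is an isomorphism from $S_0:=S\cap\calA^2(E)$ onto $\calA^2(K)$.
\end{claim}

\begin{proof}
It is injective because $\alpha$ is free. A hyperplane of $K$ has fewer than $q^k$ lines, so there are radical lines $\F x_0,\dots,\F x_k$ such that the classes of the $x_i$ form a basis of $K$. Let $(\xi_i)$ be the dual basis. For $i\neq j$, let $b\in S$ restrict to $\xi_i\wedge\xi_j$. It suffices to prove that $L_0$ lies in the radical of $b$.

Since $k\geq2$, we can choose $\ell\notin\{i,j\}$. Let $x\in x_\ell+L_0$. Then $bx\in\F\alpha$, and by Claim \ref{claim:saturated} some $s\in\calS$ satisfies $sx\in\F\alpha$. As $(s+\lambda b)x\neq0$ for all $\lambda\in\F$, we get $bx=0$. This holds for all $x\in x_\ell+L_0$, so $ba=0$ for all $a\in L_0$.
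\end{proof}

Let $X\subseteq\Lambda^2E$ be the annihilator of $S_0$. By Claim \ref{claim:S0},
$$\dim X=k+1\quad\text{and}\quad X\cap\Lambda^2K=\{0\}.$$
For a nonzero subspace $U$ of $E$, the codimension of $\Lambda^2(U\cap K)$ in $\Lambda^2U$ is at most $\dim U-1$. Hence
\begin{equation}\label{eq:small}
\dim(X\cap\Lambda^2U)\leq\dim U-1.
\end{equation}

Each $s\in\calS$ defines a plane $P_s:=L_0^{\bot_s}/L_0$ of $E$, on which it induces a symplectic form. Put $\calD:=\{P_s\mid s\in\calS\}$. For $y\in E\setminus\{0\}$, let $\nu(y)$ be the number of planes of $\calD$ that contain $y$.

\begin{claim}\label{claim:planes}
One has $\Lambda^2P\subseteq X$ for all $P\in\calD$, and $|\calD|=q^k$. Moreover, each $\nu(y)$ is zero or a power of $q$.
\end{claim}

\begin{proof}
Let $s\in\calS$ and $b\in S_0$. For all $\lambda\in\F$, we have $P_{s+\lambda b}=P_s$, and $s+\lambda b$ is nonzero on this plane. So $b$ vanishes on it. This gives the first point.

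As $L_0$ does not contain the radical of $s_{|H}$, the space $L_0^{\bot_s}\cap H$ has dimension $k+1$, and it is the sum of $L_0$ and of that radical. So $P_s\cap K$ is the projection of the radical of $s_{|H}$. This line determines $P_s$. Indeed, if $\Vect(r,v)$ and $\Vect(r,v')$ belong to $\calD$, with $r\in K$ and $\alpha(v)=\alpha(v')=1$, then $r\wedge(v-v')\in X\cap\Lambda^2K=\{0\}$, and the two planes coincide.

By Claim \ref{claim:saturated}, it follows that $|\calD|=q^k$ and that each plane of $\calD$ comes from exactly $|\calS|/q^k$ forms. Finally, the condition $y\in P_s$ reads $s(L_0,y)=0$, so it defines an affine subspace of $\calS$ or the empty set. Its cardinality is $\nu(y)\,|\calS|/q^k$.
\end{proof}

\begin{claim}\label{claim:meet}
If the planes of $\calD$ pairwise intersect nontrivially, then $\calS$ has a common Lagrangian.
\end{claim}

\begin{proof}
By \eqref{eq:small}, a $3$-dimensional space includes at most $q+1<q^k$ planes of $\calD$. So these planes share a nonzero vector $y$. The preimage of $\F y$ in $V$ is a common Lagrangian.
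\end{proof}

\subsection{Fields with more than two elements}

Assume that $q\geq3$. If some $t\in X$ has rank at least $4$, then there is a quadratic form $Q$ on $X$ that vanishes on the bivectors of rank $2$ but not at $t$. In the $k$-dimensional projective space of $X$, each projective line through $[t]$ carries at most two zeros of $Q$. So $Q$ has at most $2\frac{q^k-1}{q-1}<q^k$ projective zeros, against Claim \ref{claim:planes}.

Hence all the elements of $X$ have rank at most $2$, and Claim \ref{claim:meet} applies.

\subsection{The field with two elements (1): $k\geq3$}

Assume now that $q=2$. We identify each plane with the unique rank $2$ bivector that it supports, so that $\calD\subseteq X\setminus\{0\}$. Call two planes \emph{skew} if they intersect trivially. In this paragraph, $k\geq3$.

The space $X$ has at most $2^{k+1}-1-2^k=2^k-1$ elements of rank $4$. Let $t$ be one of them, with support $U$. If $t=d+d'$ with $d,d'\in\calD$, then $d$ lies in $G:=X\cap\Lambda^2U$, and $\dim G\leq3$ by \eqref{eq:small}. If $\dim G=3$, then by parity the Pfaffian is nonzero at a second element $t'$ of $G$, and $d\notin\{0,t,t',t+t'\}$. In all cases there are at most four choices for $d$.

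So $\calD$ has at most $4(2^k-1)$ ordered pairs of skew planes, and some $P\in\calD$ is skew to at most three planes of $\calD$. Each of the remaining planes of $\calD\setminus\{P\}$ contains one of the three nonzero vectors of $P$. Hence
$$\sum_{y\in P\setminus\{0\}}\nu(y)\geq(2^k-4)+3>3\cdot2^{k-2}.$$
As the nonzero values of $\nu$ are powers of $2$, some $y$ satisfies $\nu(y)\geq2^{k-1}$.

Suppose that $\nu(y)=2^{k-1}$. Then $X_y:=X\cap(y\wedge E)$ has more than $2^{k-1}$ elements, so $\dim X_y\geq k$. The $2^{k-1}$ planes of $\calD$ that avoid $y$ lie outside $X_y$, hence in a single coset of it. They therefore have the same nonzero image in $\Lambda^2(E/\F y)$, so they lie in one $3$-dimensional subspace of $E$. By \eqref{eq:small} there are at most three of them, whereas $2^{k-1}\geq4$.

Hence $\nu(y)=2^k$, and Claim \ref{claim:meet} applies.

\subsection{The field with two elements (2): $k=2$}

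In this last case, we shall find a common Lagrangian that need not include $L_0$. We have $\dim E=4$, $\dim X=3$ and $|\calD|=4$. By Claim \ref{claim:meet}, we may assume that two planes of $\calD$ are skew.

\vskip 2mm
\noindent\textbf{Step 1: The planes of $\calD$.}

The Pfaffian takes the value $1$ at a positive even number of points of $X$, and at most three. So it does at exactly two points. Its zero set is then the union of the two hyperplanes of $X$ that avoid both points. Each of these hyperplanes consists of $0$ and of three planes through a common nonzero vector, say $y$ for the first one and $y'$ for the second. Since $\calD$ has skew planes, $y\neq y'$, and the two hyperplanes meet in $\F\, y\wedge y'$. Thus
$$X=\Vect(y\wedge y',\ y\wedge z,\ y'\wedge z')$$
for a basis $(y,y',z,z')$ of $E$.

Neither $\nu(y)$ nor $\nu(y')$ can equal $3$, so both are at most $2$. As every plane of $\calD$ contains $y$ or $y'$, none contains both, and $\calD$ consists of
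$$\Vect(y,z),\quad\Vect(y,z+y'),\quad\Vect(y',z'),\quad\Vect(y',z'+y).$$
We lift $y,y',z,z'$ to $V$ and keep their names. For a form $s$ and $v\in V$, put $\rho_s(v):=s(-,v)_{|L_0}\in L_0^\star$. The affine subspaces
$$\calS_1:=\{s\in\calS:\rho_s(y)=0\}\quad\text{and}\quad\calS_2:=\{s\in\calS:\rho_s(y')=0\}$$
partition $\calS$ into two halves. So they have the same translation vector space $S'$, of dimension $5$, and $\rho_b(y)=\rho_b(y')=0$ for all $b\in S'$.

\vskip 2mm
\noindent\textbf{Step 2: Some nonzero $a\in L_0$ is orthogonal to $y$ and $y'$ for all $s\in\calS$.}

By the above, $\rho_s(y')$ is a constant $u'\neq0$ on $\calS_1$, and $\rho_s(y)$ is a constant $u\neq0$ on $\calS_2$. The list of planes shows that $\rho_s(z)$ takes exactly the values $0$ and $u'$ on $\calS_1$. So on $\calS_2$ it ranges over a coset of $\F u'$. This coset avoids $\F u$, because $P_s$ is skew to $\Vect(y,z)$ for $s\in\calS_2$. As $\dim L_0^\star=2$, we get $u=u'$.

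We choose a basis $(a,a')$ of $L_0$ with $u(a)=0$ and $u(a')=1$. Then $a$ has the required property. We have also seen that $\rho_b(z)\in\F u$ for all $b\in S'$; by symmetry, $\rho_b(z')\in\F u$.

\vskip 2mm
\noindent\textbf{Step 3: The scalar $s(y,y')$ is constant on $\calS_1$ and on $\calS_2$.}

On $S'$, consider the linear forms
$$f(b):=b(y,y'),\qquad g(b):=b(a',z),\qquad g'(b):=b(a',z').$$
If $g(b)=g'(b)=0$ then $\rho_b=0$, that is, $b\in S_0$. Since $\dim S_0=3$ and $\dim S'=5$, the forms $g$ and $g'$ are linearly independent.

For $s\in\calS_1$, the plane $P_s$ is spanned by $y$ and $z+s(a',z)\,y'$, and $s$ is nonzero on it. Hence
$$s(a',z)\,s(y,y')=1+s(y,z).$$
Over $\F_2$, a product of two affine functions with independent linear parts equals $1$ on exactly a quarter of the points, so it is not affine. Therefore $f\in\F g$. By symmetry $f\in\F g'$, and so $f=0$.

\vskip 2mm
Let $c_i$ be the value of $s(y,y')$ on $\calS_i$. For all $s\in\calS$,
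$$s(y+c_1a',\,y'+c_2a')=s(y,y')+c_1\,s(a',y')+c_2\,s(a',y).$$
This equals $c_1+c_1=0$ on $\calS_1$, and $c_2+c_2=0$ on $\calS_2$. By Step 2, the space $\Vect(a,\ y+c_1a',\ y'+c_2a')$ is a common Lagrangian.

This completes the proof of Proposition \ref{prop:step}, and hence that of Theorem \ref{theo:finite}. (Its last assertion is trivial in dimension $2$.)

\section{Completing the classification}\label{section:end}

\begin{proof}[Proof of Theorem \ref{theo:all}]
For infinite fields, the theorem is in \cite{symplectic}. Assume that $\F$ is finite. By Theorem \ref{theo:finite}, no optimal space of positive size is irreducible. Since no quadratic form of dimension at least $4$ is nonisotropic, (b) holds. Point (c) follows too, and Theorem \ref{theo:finite} gives the existence in (a), the case $n=1$ being obvious.

It remains to show that the equivalence class of $\calW$ is unique. For a common Lagrangian $L$, let $\calW_L$ be the set of pairings $L\times V/L\to\F$ induced by $\calS$, where $V=\F^{2n}$. We must compare $\calW_L$ and $\calW_{L'}$ for distinct common Lagrangians $L$ and $L'$. We proceed as in section 3.5 of \cite{symplectic}, and we may assume $n\geq2$.

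The forms in $\calA^2(V/L)\subseteq S$ vanish on $L'$, so $I:=L\cap L'$ has dimension $n-1$. Then $J:=L+L'$ equals $I^{\bot_s}$ for all $s\in\calS$. Write $L=I\oplus\F y$ and $L'=I\oplus\F y'$. The affine function $s\mapsto s(y,y')$ never vanishes on $\calS$, so it is a constant $c$. Let $\calW_0$ be the set of matrices of the pairings $I\times V/J\to\F$ induced by $\calS$, in fixed bases. In suitable bases, $\calW_L$ is included in
$$\calM_c:=\left\{\begin{bmatrix}0&W_0\\ c&R\end{bmatrix}\;\middle|\; W_0\in\calW_0,\ R\in\Mat_{1,n-1}(\F)\right\}.$$
The space $\calM_c^\sharp$ is symplectic, so optimality gives $\calW_L=\calM_c$. Likewise $\calW_{L'}$ is represented by $\calM_{-c}$, which is equivalent to $\calM_c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
(a) By Theorem \ref{theo:all}, we have to count the equivalence classes of optimal affine spaces of invertible matrices of $\Mat_n(\F)$. For $|\F|>2$, they correspond bijectively to the lists of similarity classes of nonisotropic quadratic forms whose dimensions are positive and sum to $n$ \cite[theorem 7]{nonsingular}. Over a finite field, such lists are the ordered partitions of $n$ into parts $1$ and $2$. There are $F_{n+1}$ of them.

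(b) For $|\F|>2$ and $k\geq 2$, an affine space of rank $k$ matrices of $\Mat_{k,p}(\F)$ with codimension $\binom{k+1}2$ is equivalent to the set of all $\begin{bmatrix}B&C\end{bmatrix}$, with $C$ arbitrary and $B$ in an optimal affine space of invertible matrices of $\Mat_k(\F)$ \cite[theorem 3]{below}. Apply this to the space $\calW$ of Theorem \ref{theo:finite}.
\end{proof}

\begin{Rem}
Point (b) fails over $\F_2$. On a space with basis $(p_1,p_2,z_1,z_2,z_3)$, consider the forms such that
$$s(p_1,p_2)=0\quad\text{and}\quad s(p_1,z_1)=s(p_2,z_2)=s(p_1+p_2,z_3)=1.$$
They map $\Vect(p_1,p_2)$ injectively into its annihilator, so they form a $2$-optimal space. The supports of the four defining bivectors span the whole space, so membership cannot be read on a hyperplane.
\end{Rem}

\section{An application to nilpotent spaces}\label{section:nilpotent}

Given a symplectic form $s$ on $V$, let $\calA_s$ be the space of all $u\in\End(V)$ such that $s(x,u(x))=0$ for all $x\in V$. Denote by $\NT_n(\F)$ the space of strictly upper-triangular matrices. The next result was proved in \cite{structured} in characteristic other than $2$, and in \cite[theorem 8.2]{symplectic} for $|\F|>2n-2\geq2$. We can now include the small fields of characteristic $2$.

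\begin{theo}
Let $(V,s)$ be a symplectic space of dimension $2n$ over any field, and $\mathcal N$ be a linear subspace of nilpotent elements of $\calA_s$ with dimension $n(n-1)$. In some symplectic basis, $\mathcal N$ is represented by the set of all matrices
$$\begin{bmatrix}U&B\\0&U^T\end{bmatrix}\quad\text{with $U\in\NT_n(\F)$ and $B\in\Mata_n(\F)$.}$$
\end{theo}

\begin{proof}
We may assume that $\F$ is finite. The forms $(x,y)\mapsto s(x,y+u(y))$, for $u\in\mathcal N$, make up an optimal symplectic affine space that contains $s$. By Theorem \ref{theo:finite} they have a common Lagrangian $L$, and then $u(L)\subseteq L^{\bot_s}=L$ for all $u\in\mathcal N$.

In a symplectic basis that starts with a basis of $L$, the elements of $\mathcal N$ have the displayed shape, with $B$ alternating and $U$ nilpotent. The blocks $U$ thus form a nilpotent space of dimension at least $n(n-1)-\binom n2=\binom n2$. By Gerstenhaber's theorem \cite{Gerstenhaber}, extended to all fields by Serezhkin \cite{Serezhkin}, such a space equals $\NT_n(\F)$ for a suitable basis of $L$. Comparing dimensions completes the proof.
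\end{proof}

\end{document}
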